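# UNIQUENESS OF THE TWO DIMENSIONAL CHARGED BLACK HOLE IN STRING EFFECTIVE THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a uniqueness theorem for stationary, nondegenerate black holes of the string effective action with linear dilaton asymptotics. It holds in any dimension, with an antisymmetric tensor and $q$ abelian gauge fields. The compact space is $T^p\times X$ with $X$ Ricci-flat, and the fields may depend arbitrarily on $X$. If $X$ has a parallel spinor whose spin structure extends to the interior, the only solutions are $O(p+1,p+1+q)$ transforms of the two dimensional black hole times $X$. In particular, the solution of Khastgir and Kumar is unique in three dimensional graviton-dilaton theory. Without the spinor we obtain a sharp lower bound on the temperature, attained only by the same solutions.

&nbsp;

The two dimensional black hole of string theory [1] has a charged version, first constructed as a coset model [2]. Khastgir and Kumar [3] recovered it from the three dimensional effective action. They took fields depending on one coordinate, verified a particular solution, and generated an antisymmetric tensor from it by an $O(2,2)$ transformation.

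Much more is now known about solutions depending on one coordinate. The equations can be integrated in any dimension [4], and $O(d,d)$ transformations and their heterotic extension [5] give large families containing the charged black holes and strings of ref. [6]. Recent work treats rotation [7] and $\alpha'$ corrections [8]. In all of this work, homogeneity along the compact directions is an assumption. It is not a harmless one: in Kaluza-Klein gravity there are non-uniform black strings [9], and a recent uniqueness theorem for the uniform string is local and needs a small circle [10].

The uniqueness theorems for static dilaton black holes [11,12,13] assume asymptotic flatness and do not apply to a linear dilaton. The closest results we know concern steady Ricci solitons, which are Euclidean graviton-dilaton solutions. Deruelle [14] characterized the cigar times a flat space, assuming nonnegative sectional curvature and integrable scalar curvature. The sign condition is automatic in three dimensions, so this essentially covers the neutral static case there. Chan and Lai [15] used the positive mass theorem to characterize the Bryant soliton, which has different asymptotics.

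Here we derive homogeneity along $X$ from the field equations, in every dimension and with no condition on the curvature or on the size of $X$. The resulting solutions are the known ones [3,5,6]. What is new is that there are no others, together with the temperature bound. We remove the charges by a duality transformation, as in ref. [12], and use a maximum principle to show that this transformation is globally regular. We then adapt the doubling method of Bunting and Masood-ul-Alam [16] and Witten's spinor argument [17], in its weighted form [18]. The temperature bound uses a divergence identity of the type introduced by Israel [11].

We work at lowest order in $\alpha'$, with the action

$$I=\int d^Dx\sqrt{-G}\,e^{-\phi}\Big[R+(\partial\phi)^2+Q^2-\tfrac1{12}H^2-\tfrac14F^IF^I\Big],\tag{1}$$

where $Q>0$, $F^I=dA^I$ for $I=1,\dots,q$, and $H=dB-\frac12A^I\wedge F^I$. Let the fields be independent of $t$ and of $p\ge0$ periodic coordinates $y^\alpha$, and of the form

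$$ds^2=h+\mathcal G_{ij}e^ie^j,\qquad B=\tfrac12\mathcal B_{ij}\,e^i\wedge e^j+\hat B,\qquad A^I=\mathcal A^I_i\,e^i,\tag{2}$$

with $e^0=dt+\theta$ and $e^\alpha=dy^\alpha$. The Riemannian metric $h$, the one-form $\theta$, the two-form $\hat B$ and the scalars $\phi,\mathcal G,\mathcal B,\mathcal A$ are arbitrary fields on a connected manifold $\Sigma$ of dimension $D-p-1\geq1$. For $p=0$, eqn. (2) contains every metric with a timelike Killing vector $\partial_t$.

Put $\Phi=\phi-\ln\sqrt{-\det\mathcal G}$, $C=\mathcal B+\frac12\mathcal A^T\mathcal A$ and $\hat H=d\hat B$. On vectors $z=(\lambda_i,v^i,e^I)$ define two quadratic forms,

$$\eta(z,z)=2\lambda\cdot v+|e|^2,\qquad M(z,z)=\mathcal G^{ij}\lambda'_i\lambda'_j+\mathcal G_{ij}v^iv^j+|e+\mathcal Av|^2,\tag{3}$$

where $\lambda'=\lambda-Cv-\mathcal A^Te$. The matrix $S=\eta^{-1}M$ obeys $S^2=1$. When $\mathcal G$ is Lorentzian, $M$ is Lorentzian on each of the eigenspaces $V_\pm$ of $S$. We write $z=z_++z_-$ for the corresponding splitting. The $\eta$-null vector $\xi=(0,\partial_t,0)$ defines

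$$w=-M(\xi,\xi)=-\mathcal G_{00}-|\mathcal A_0|^2-\mathcal G^{ij}C_{i0}C_{j0}.\tag{4}$$

Dimensional reduction [19] turns (1) into

$$I=\int_\Sigma\sqrt h\,e^{-\Phi}\Big[R+|\nabla\Phi|^2+Q^2+\tfrac18{\rm tr}(\nabla S)^2-\tfrac1{12}\hat H^2+\tfrac14w\,(d\theta)^2\Big].\tag{5}$$

Every solution of the form (2) is a critical point of (5). For $\theta=0$ the converse also holds.

We make the following assumptions.

**(a)** $\Sigma$ is the union of a compact set and an end $[\rho_0,\infty)\times X$, where $(X,g_X)$ is closed, connected and Ricci-flat. A point is allowed. On the end, $h-d\rho^2-g_X$, $\hat H$, $\theta-\theta_0$, and the deviations of $\Phi+Q\rho,\mathcal G,\mathcal B,\mathcal A$ from constants are $O(e^{-\delta\rho})$, together with two derivatives. Here $\delta>Q/2$, and $\theta_0$ is a closed one-form on $\Sigma$. Limiting values carry the label $\infty$.

**(b)** In the interior and at infinity, $\mathcal G$ is Lorentzian and the block $\mathcal G_{\alpha\beta}$ is positive.

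**(c)** The boundary of $\Sigma$ is nonempty and is a regular nondegenerate horizon of $\partial_t$, possibly disconnected. This means that the fields extend smoothly and evenly to the double of $\Sigma$, that $\mathcal G_{\alpha\beta}$ stays positive, and that at distance $s$ from each component

$$\mathcal G_{00}=-\kappa^2s^2+O(s^4),\qquad \mathcal G_{0\alpha},\ \mathcal B_{0\alpha},\ \mathcal A_0=O(s^2),\tag{6}$$

with a constant $\kappa>0$ that may depend on the component.

**(d)** Either $d\theta=0$, or $w>0$ in the interior. The second alternative is automatic for $p=0$, $A=0$.

**(e)** $\Sigma$ has a spin structure for which $X$ admits a nonzero parallel spinor.

The rate in (a) makes the kinetic terms in (5) integrable. Condition (e) holds, for example, if $\Sigma$ is diffeomorphic to $[0,\infty)\times X$ and $X$ is a torus, a Calabi-Yau manifold or a $G_2$ manifold.

To state the results, let

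$$\mathcal E=\mathcal G-\mathcal B+\tfrac12\mathcal A^T\mathcal A,\qquad \varepsilon=-\mathcal E^\infty_{00},\qquad r(\rho)=\varepsilon+w_\infty\sinh^2\frac{Q\rho}2 .\tag{7}$$

**Result I.** *Assume (a)–(e). Then $w_\infty>0$, $\varepsilon>0$, $d\theta=0$ and $\hat H=0$. For a suitable choice of $\rho$ we have $\Sigma=[0,\infty)\times X$, $h=d\rho^2+g_X$, and*

$$\mathcal E_{ij}=\mathcal E^\infty_{ij}+\frac{\mathcal E^\infty_{i0}\,\mathcal E^\infty_{0j}}{r},\qquad \mathcal A_j=\mathcal A^\infty_j+\frac{\mathcal A^\infty_0\,\mathcal E^\infty_{0j}}{r},\qquad e^{-\phi}={\rm const}\cdot r .\tag{8}$$

*Conversely, these fields solve the equations and have a regular horizon whenever $\mathcal G^\infty$ is Lorentzian, $w_\infty>0$ and $\varepsilon>0$.*

**Result II.** *Assume only (a)–(d). Let $\kappa_n$ be the surface gravities of the horizon components, and let $W_n=\oint_ne^{-\phi}\sqrt{\det\mathcal G_{\alpha\beta}}$ be their weighted areas. Then $w_\infty>0$ and*

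$$\sum_n\kappa_n^2W_n\ \ge\ \frac Q2\sqrt{w_\infty}\,\sum_n\kappa_nW_n ,\tag{9}$$

*with equality exactly for the solutions of Result I. For a connected horizon this reads $T\ge Q\sqrt{w_\infty}/4\pi$.*

We prove these by first removing the twist $d\theta$, then the charges, and finally the dependence on $X$. Throughout, $\Delta_\Phi=\nabla^2-\nabla\Phi\cdot\nabla$.

Let us first record the behaviour at the horizon. By eqn. (6), $e^{-\Phi}$ is $s$ times a smooth, even, positive function. Also $\mathcal G^{00}+1/\kappa^2s^2$ and the other entries of $\mathcal G^{-1}$ are smooth, and $C_{00}=O(s^4)$. Inserting this in eqn. (3) gives

$$Sz=-\frac{\eta(\xi,z)}{\kappa^2s^2}\,\xi+S_1z,\qquad S\xi=s^2n,\qquad w=\kappa^2s^2+O(s^4),\tag{10}$$

where the matrix $S_1$ and the vector $n$ are smooth and even. If $\eta(\xi,z)=\lambda_0$ vanishes, eqn. (3) also shows that $M(z,z)\ge0$ at $s=0$.

Suppose that $w>0$ in the interior. The equation for $\theta$ is $\nabla^m(e^{-\Phi}w\,(d\theta)_{mn})=0$. Contract it with $\theta-\theta_0$ and integrate. The boundary terms are $O(s^3)$ at the horizon and $O(e^{(Q-2\delta)\rho})$ at infinity, so $\int e^{-\Phi}w\,(d\theta)^2=0$. Hence $d\theta=0$ in both cases of (d), and the equation for $S$ becomes

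$$\nabla\cdot(e^{-\Phi}S\nabla S)=0,\qquad\text{equivalently}\qquad \Delta_\Phi S=-S(\nabla S)^2 .\tag{11}$$

We next show that $w_\infty\neq0$. By eqn. (11), the matrix $\mathcal J=\oint e^{-\Phi}S\,\partial_\nu S$, with $\nu$ the normal pointing towards infinity, is the same at the horizon and on every surface of constant $\rho$. At infinity, $\{S\nabla S,S\}=0$ and $2\delta>Q$ give $\{\mathcal J,S_\infty\}=0$. At the horizon, eqn. (10) gives

$$S\,\partial_sS\,z=\frac2{\kappa^2s}\big[\eta(\xi,z)\,n-\eta(n,z)\,\xi\big]+O(s),\qquad \eta(n,\xi)\big|_{s=0}=-\kappa^2 .\tag{12}$$

Therefore $\mathcal Jz=\eta(\bar n,z)\xi-\eta(\xi,z)\bar n$ for a constant vector $\bar n$ with $c=\eta(\bar n,\xi)>0$. The image of $\mathcal J$ is a plane on which $\eta$ is nondegenerate, and $\mathcal J\xi=c\,\xi$. The null vector $S_\infty\xi$ has eigenvalue $-c$, so it spans the other null line of this plane. Thus $w_\infty=-\eta(\xi,S_\infty\xi)\ne0$.

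We now come to the maximum principle. For a constant $\eta$-null vector $\zeta$, let $f_\zeta=-M(\zeta,\zeta)$ and $P_m=\nabla_mS$. The matrices $P_m$ exchange $V_+$ and $V_-$. Using eqn. (11) we find

$$\Delta_\Phi f_\zeta=-\sum_mM(P_m\zeta,P_m\zeta),\qquad M(\zeta_\pm,\zeta_\pm)=-\tfrac12f_\zeta,\qquad M(\zeta_\pm,P_m\zeta_\mp)=\mp\tfrac12\nabla_mf_\zeta .\tag{13}$$

Where $f_\zeta>0$, both $\zeta_\pm$ are timelike. Any $x\in V_\pm$ then obeys $M(x,x)\ge M(x,\zeta_\pm)^2/M(\zeta_\pm,\zeta_\pm)$. Taking $x=P_m\zeta_\mp$ gives $\Delta_\Phi f_\zeta\le|\nabla f_\zeta|^2/f_\zeta$, that is,

$$\Delta_\Phi\ln f_\zeta\le0 .\tag{14}$$

If $\eta(\zeta,\xi)\neq0$, then $f_\zeta\to+\infty$ at the horizon by eqn. (10). For such $\zeta$, positivity of $f_\zeta$ in the interior and at infinity therefore implies $f_\zeta\ge f_\zeta^\infty$ everywhere.

The null vectors with $f^\infty_\zeta>0$ form four connected sets, labelled by the time orientations of $\zeta_\pm$ at infinity. Let $\mathcal P$ be the one containing $\tilde\xi=(dt,0,0)$, for which $f_{\tilde\xi}=-\mathcal G^{00}>0$ by (b). Let $\mathcal P_0\subset\mathcal P$ be the subset on which $f_\zeta\ge f^\infty_\zeta$ everywhere. It is closed and contains $\tilde\xi$.

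It is also open. Indeed, every $\zeta\in\mathcal P_0$ has $\eta(\zeta,\xi)\ne0$, since otherwise $f_\zeta\le0$ at the horizon. For nearby $\zeta'$, the function $f_{\zeta'}$ is then positive near the horizon, near infinity and on the compact set in between. Eqn. (14) puts $\zeta'$ in $\mathcal P_0$. Hence $\mathcal P_0=\mathcal P$, and $\eta(\cdot,\xi)>0$ on all of $\mathcal P$.

If $w_\infty$ were negative, $\xi_+$ would be spacelike at infinity. Boosting $\zeta_+$ at fixed $\zeta_-$ would then make $\eta(\zeta,\xi)$ negative inside $\mathcal P$. So $w_\infty>0$. The vectors $\pm\xi$ and $\pm S_\infty\xi$ now lie in the four different sets, and only $-S_\infty\xi$ has positive product with $\xi$. We conclude that

$$\xi'=-S_\infty\xi/w_\infty\in\mathcal P,\qquad\text{so that}\qquad f\equiv f_{\xi'}>0\ \text{ everywhere.}\tag{15}$$

Eqn. (15) allows us to remove the charges. We have $\eta(\xi,\xi')=1$. Let $E$ be the $\eta$-orthogonal complement of $\xi$ and $\xi'$. For $\omega\in E$, define the $\eta$-isometry

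$$T\xi'=\xi',\qquad Tz=z-\eta(\omega,z)\xi'\quad(z\in E),\qquad T\xi=\xi+\omega-\tfrac12\eta(\omega,\omega)\xi' .\tag{16}$$

The vector $S\xi'$ is null and $\eta(\xi',S\xi')=-f$. Hence $S\xi'=-f\,T\xi$ for a unique field $\omega$. The matrix $T^{-1}ST$ sends $\xi'\to-f\xi$ and $\xi\to-\xi'/f$, and restricts to an involution $\hat S$ of $E$. Both negative directions of $M$ have been used up, so $\eta\hat S$ is positive definite. Substitution gives

$$\tfrac18{\rm tr}(\nabla S)^2=-\tfrac14|\nabla\ln f|^2+\tfrac12f\,\eta(\nabla\omega,\hat S\nabla\omega)+\tfrac18{\rm tr}(\nabla\hat S)^2,\tag{17}$$

where the last term is nonpositive.

The equation for $\omega$ is $\nabla\cdot(e^{-\Phi}f\hat S\nabla\omega)=0$. At infinity $\omega=O(e^{-\delta\rho})$, by the choice of $\xi'$. At the horizon, eqn. (10) shows that $f\sim1/\kappa^2s^2$, that $\omega$ is smooth and $O(s^2)$, and that $\hat S$ is bounded. Contracting the equation with $\omega$ and integrating therefore produces no boundary term. Hence $\nabla\omega=0$, and so $\omega=0$. In particular $w=1/f>0$, and $S\xi=(w/w_\infty)S_\infty\xi$.

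Define $N=e^\sigma=\sqrt{w/w_\infty}$. The remaining equations from (5) include

$$\Delta_\Phi\sigma=0,\qquad R_{mn}+\nabla_m\nabla_n\Phi=\nabla_m\sigma\nabla_n\sigma+\tau_{mn},\tag{18}$$

$$R+2\nabla^2\Phi-|\nabla\Phi|^2+Q^2=|\nabla\sigma|^2+\mu ,\tag{19}$$

where

$$\tau_{mn}=-\tfrac18{\rm tr}\nabla_m\hat S\nabla_n\hat S+\tfrac14\hat H_{mkl}\hat H_n{}^{kl}\ge0,\qquad \mu=-\tfrac18{\rm tr}(\nabla\hat S)^2+\tfrac1{12}\hat H^2\ge0 .$$

Condition (e) has not been used so far.

We turn to the proof of Result I. Let $\tilde\Sigma$ be the double of $\Sigma$. It is a complete spin manifold with two ends. On it $N$ extends as a smooth odd function, and $e^{-\Phi}/N$ as a smooth, even, positive function. The first of eqns. (18) reads $\nabla\cdot\big((e^{-\Phi}/N)\nabla N\big)=0$, and $N\to\pm1$ at the two ends. Hence $|N|<1$, and

$$U=\tfrac12\,(e^{-\Phi}/N)^{1/2}\,(1+N)\tag{20}$$

is smooth and positive on $\tilde\Sigma$. It equals $e^{-\Phi/2}\cosh\frac\sigma2$ on $\Sigma$, and $e^{-\Phi/2}|\sinh\frac\sigma2|$ on the mirror copy. In both cases $\Delta_\Phi\sigma=0$ gives $4\nabla^2U/U=|\nabla\Phi|^2-2\nabla^2\Phi+|\nabla\sigma|^2$. Eqn. (19) then becomes

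$$R+Q^2-4\nabla^2U/U=\mu .\tag{21}$$

Take hermitian matrices with $\{\gamma_m,\gamma_n\}=2h_{mn}$, and set

$$\mathcal D=U^{-1}\big(\gamma\cdot\nabla-\tfrac Q2\big)U,\qquad Z^m=U^2\,{\rm Re}\big(\psi^\dagger\nabla^m\psi-\psi^\dagger\gamma^m\mathcal D\psi\big).\tag{22}$$

The divergence of $U^2\psi^\dagger\gamma^m\mathcal D\psi$ is $U^2|\mathcal D\psi|^2+U\psi^\dagger\big((\gamma\cdot\nabla)^2-\frac{Q^2}4\big)U\psi$. With $(\gamma\cdot\nabla)^2=\nabla^2-R/4$ and eqn. (21), we obtain for every spinor $\psi$

$$\nabla_mZ^m=U^2\Big(|\nabla\psi|^2+\tfrac14\mu|\psi|^2-|\mathcal D\psi|^2\Big).\tag{23}$$

By (e), the product metric on the end has a parallel spinor. After replacing $\gamma$ by $-\gamma$ if necessary, we may choose it with $\gamma_\rho=+1$. Let $\nu$ be the unit normal, with respect to $h$, to the surfaces of constant $\rho$. Transfer the spinor to the metric $h$ using nearby orthonormal frames, project it with $\frac12(1+\gamma_\nu)$, normalize it, and cut it off away from the end. The result $\psi_0$ vanishes on the mirror copy, and for large $\rho$ it obeys

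$$|\psi_0|=1,\qquad\gamma_\nu\psi_0=\psi_0,\qquad\nabla\psi_0,\ \mathcal D\psi_0=O(e^{-\delta\rho}).\tag{24}$$

The key fact is that the flux of $Z$ vanishes at infinity for this spinor. Let $\Pi_{ab}$ be the second fundamental form of a surface of constant $\rho$, let $\Pi$ be its trace, and put $\Theta=\Pi-\partial_\nu\Phi$. Differentiating $\gamma_\nu\psi_0=\psi_0$ along the surface gives $\psi_0^\dagger\gamma^a\nabla_a\psi_0=\Pi/2$. Also $\psi_0^\dagger\gamma^a\psi_0=0$. Therefore

$$Z^\nu=\tfrac12U^2\big(Q-\Pi-2\partial_\nu\ln U\big)=\tfrac12U^2\big(Q-\Theta+O(e^{-2\delta\rho})\big).\tag{25}$$

The Gauss equation, combined with eqns. (18) and (19), gives

$$\Theta^2-Q^2=\bar R+2\bar\nabla^2\Phi-|\bar\nabla\Phi|^2+\Pi_{ab}\Pi^{ab}+2(\partial_\nu\sigma)^2+2\tau_{\nu\nu}-|\nabla\sigma|^2-\mu,\tag{26}$$

where bars refer to the induced metric. Hence $2Q(\Theta-Q)=\bar R+2\bar\nabla^2\Phi+O(e^{-2\delta\rho})$.

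Since $g_X$ is Ricci-flat, the part of $\bar R+2\bar\nabla^2\Phi$ that is linear in the deviations is a divergence on $X$. The measure $U^2dA$ equals $e^{Q\rho}({\rm const}+O(e^{-\delta\rho}))\,dA_X$. It follows that $\oint Z^\nu=O(e^{(Q-2\delta)\rho})\to0$. Integrating eqn. (23), we find that for every compactly supported spinor $\chi$, the spinor $\psi=\psi_0+\chi$ satisfies

$$\|\nabla\psi\|^2+\tfrac14\|\mu^{1/2}\psi\|^2=\|\mathcal D\psi\|^2,\qquad\text{where }\ \|\psi\|^2=\int_{\tilde\Sigma}U^2|\psi|^2 .\tag{27}$$

All three terms are finite because $2\delta>Q$.

We can make the right hand side arbitrarily small. Since $\gamma\cdot\nabla$ is antihermitian, $\|\mathcal D\chi\|\ge\frac Q2\|\chi\|$. Moreover, the spinors $\mathcal D\chi$ are dense. Otherwise there would be a nonzero square integrable $\Psi$, smooth by ellipticity, with $(\gamma\cdot\nabla+\frac Q2)\Psi=0$. It would obey $\nabla_m(\Psi^\dagger\gamma^m\Psi)=-Q|\Psi|^2$, and integration against cutoffs with gradients tending to zero forces $\Psi=0$.

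We may thus choose $\chi_k$ with $\|\mathcal D(\psi_0+\chi_k)\|\to0$, and the $\chi_k$ converge to some $\chi$ of finite norm. By eqn. (27), the limit $\psi=\psi_0+\chi$ obeys

$$\nabla\psi=0,\qquad\mu\,\psi=0,\qquad\big(\gamma\cdot\nabla\ln U-\tfrac Q2\big)\psi=0 .\tag{28}$$

It is not zero, because $\|\psi_0\|=\infty$. Being parallel, it vanishes nowhere. So $\mu=0$, which means $\hat S$ is constant and $\hat H=0$. The last of eqns. (28) and its derivative give $|\nabla\ln U|=Q/2$ and $\nabla\nabla\ln U=0$.

A complete manifold with such a function splits, so $\tilde\Sigma=\mathbb R\times X'$ with $U\propto e^{Q\rho/2}$, where $\rho$ now denotes the coordinate on $\mathbb R$. The factor $X'$ is compact because $\tilde\Sigma$ has two ends. It is isometric to $X$ because, by (a), the level sets of $U$ converge to $X$.

Let $U'$ be the mirror image of $U$. The function $\ln U'$ also has vanishing Hessian and gradient of length $Q/2$, so it is constant on the compact slices and $U'\propto e^{\pm Q\rho/2}$. The ratio $U'/U=(1-N)/(1+N)$ is not constant, which selects the minus sign. Then $UU'=e^{-\Phi}(1-N^2)/4N$ is constant. Choosing the origin of $\rho$ at the horizon, we obtain

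$$N=\tanh\frac{Q\rho}2,\qquad e^{-\Phi}\propto\sinh Q\rho,\qquad S|_E=S_\infty|_E,\qquad S\xi=N^2S_\infty\xi .\tag{29}$$

This is an $O(p+1,p+1+q)$ transform of the two dimensional black hole times $T^p\times X$.

It remains to convert eqn. (29) into eqn. (8). By eqn. (3), $V_-$ is the set of vectors $(-\mathcal Ev,v,-\mathcal Av)$, and $\eta=-2\mathcal G(v,v)$ on it. By eqn. (29), the map

$$z\ \to\ z+\frac{\eta(z,\xi)}{w_\infty\sinh^2(Q\rho/2)}\,\xi\tag{30}$$

carries $V_-(\infty)$ onto $V_-(\rho)$. It fixes $\lambda$ and $e$, and sends $v$ to $\Lambda v$, where

$$\Lambda^i{}_j=\delta^i_j-\frac{\delta^i_0\,\mathcal E^\infty_{0j}}{w_\infty\sinh^2(Q\rho/2)},\qquad\det\Lambda=\frac{r}{w_\infty\sinh^2(Q\rho/2)} .\tag{31}$$

Thus $r\neq0$ for $\rho>0$, and $\mathcal E=\mathcal E^\infty\Lambda^{-1}$, $\mathcal A=\mathcal A^\infty\Lambda^{-1}$. These are the first two of eqns. (8).

The map (30) multiplies the squared norm of $\xi_-$ by $N^{-2}$ and fixes its orthogonal complement. Hence $\mathcal G$ is Lorentzian and $(\det\Lambda)^2\det\mathcal G=N^{-2}\det\mathcal G^\infty$. This gives $\sqrt{-\det\mathcal G}\propto\sinh(Q\rho)/r$ and $e^{-\phi}\propto r$. Since $r$ has no zero for $\rho>0$ and $\phi$ is finite at the horizon, $\varepsilon>0$.

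Conversely, eqn. (29) solves eqns. (11), (18) and (19). For $\varepsilon>0$, eqn. (8) shows that $\mathcal E_{i0}$, $\mathcal E_{0j}$ and $\mathcal A_0$ equal their asymptotic values times $w_\infty\sinh^2(Q\rho/2)/r$. Together with the formula for $\det\mathcal G$, this gives (c) with $\kappa=\frac Q2\sqrt{w_\infty}$. Result I is proved.

We now drop (e) and prove Result II. Let $g=|\nabla\sigma|$. The Bochner formula and eqn. (18) give

$$\tfrac12\Delta_\Phi g^2=|\nabla\nabla\sigma|^2+g^4+\tau(\nabla\sigma,\nabla\sigma).\tag{32}$$

Since $|\nabla\nabla\sigma|\ge|\nabla g|$, it follows that $\Delta_\Phi g\ge g^3$. This holds in the sense of distributions, as one sees by replacing $g$ with $(g^2+\epsilon^2)^{1/2}$ and letting $\epsilon\to0$. On the other hand $\Delta_\Phi N=g^2N$. Therefore

$$\nabla\cdot\big(e^{-\Phi}N^2\,\nabla(g/N)\big)\ge0 .\tag{33}$$

Let $J(\rho)$ be the flux of this vector field through a surface of constant $\rho$, defined for almost every $\rho$. Near the horizon $N\simeq\kappa s/\sqrt{w_\infty}$, so the flux there is $-J_0$, where $J_0=2\sum\kappa_n^2W_n/\sqrt{w_\infty}$. By eqn. (33), $J$ is nondecreasing and $J\ge-J_0$. The conserved flux of $e^{-\Phi}\nabla\sigma$ is $m=\sum\kappa_nW_n$.

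Define $Y(\rho)=\oint e^{-\Phi}Ng\,|\nabla\rho|$. Assumption (a) and the divergence theorem give

$$Y\ge m-o(1),\qquad Y=O(e^{(Q-\delta)\rho}),\qquad Y'=J+(Q+o(1))\,Y .\tag{34}$$

Suppose that $J$ eventually exceeded $-Qm$ by a positive constant. Then $Y'$ would be bounded below by a positive constant, so $Y\to\infty$. This would give $Y'/Y\to Q$ or larger, contradicting the growth bound. Hence $-J_0\le\lim J\le-Qm$, which is eqn. (9).

If equality holds, the left hand side of eqn. (33) vanishes. Then $g/N$ is smooth in the interior, and positive by the strong maximum principle. Eqn. (32) now gives $|\nabla\nabla\sigma|=|\nabla g|$ and $\tau(\nabla\sigma,\nabla\sigma)=0$. The first condition says that $\nabla\sigma/g$ is parallel. This vector is normal to the boundary, so $\Sigma=[0,\infty)\times X'$ and $\sigma=\sigma(\rho)$.

The second condition, with $d\hat H=0$, makes $\hat S$ and $\hat H$ independent of $\rho$. By (a), $\hat S$ is then constant and $\hat H=0$. Next, $\Delta_\Phi\sigma=0$ shows that $\partial_\rho\Phi$ depends only on $\rho$, and (a) gives $\Phi=\Phi(\rho)$ and $X'=X$. Eqns. (18) and (19) reduce to $(e^{-\Phi})''=Q^2e^{-\Phi}$ and $\sigma'\propto e^\Phi$. With the horizon conditions, their solution is eqn. (29). This proves Result II.

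Let us apply Result I to the setting of ref. [3], namely $D=3$ and $B=A=0$. Take $p=0$ and $X=S^1$, with coordinate $x$, and let $\Sigma$ be orientable. An arc from the horizon to infinity defines a cohomology class that is nontrivial on $X$, both over the reals and mod 2. Using it, we can extend the limit of $\theta$ to a closed form $\theta_0$, and choose the spin structure to be periodic on $X$. So no further assumption on the topology is needed. After a shift of $t$ by a function on $\Sigma$, and with $Q=2$, the solution is

$$ds^2=d\rho^2+a_0\,dx^2-\tanh^2\!\rho\;(\beta_2\,dt+\beta_0\,dx)^2,\qquad e^{-\phi}\propto\cosh^2\rho .\tag{35}$$

This is the solution of Khastgir and Kumar with space and time interchanged. Their ansatz, their constraint $4b_0b_2=b_1^2$, and the independence of $x$ all follow from regularity. For $p=1$, $q=0$, eqn. (8) gives their $O(2,2)$ family, including the Horne-Horowitz string. For $p=0$, $q=1$, it gives the heterotic charged black hole [6] times $X$.

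Finally, we note the limits of these results. They concern the lowest order in $\alpha'$ and nondegenerate horizons. In eqn. (2), the electric components of $B$ lie along Killing directions, so we have not excluded non-uniform strings wound along a direction without symmetry. Nor have we decided whether further black holes exist when (e) fails, for instance at the tip of a cigar filling a circle of $X$. By Result II, any such black hole with a connected horizon is strictly hotter than $Q\sqrt{w_\infty}/4\pi$.
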